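\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Exact ground state and finite-temperature orbital order of strongly interacting $p$-band fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital order can split a Mott insulator into independent spin chains. For spin 1/2 fermions at quarter filling of the $p$-band of the square lattice, this was inferred from clusters of up to twelve sites. Here we prove it for the spin-orbital exchange Hamiltonian on every square torus of even side $L\ge6$, and bound the orbital gap from below by $1.34\,t^2/U$. The triplet repulsion $U'$, previously taken to be much larger than $U$, need only satisfy $U'\ge1.41U$, while the chains are not the ground state for $U'\le1.13U$. We then prove that the orbital order survives at nonzero temperature, although the chains are gapless. In the ordered phase the spin correlations agree with those of independent Heisenberg chains, at all distances, up to an error exponentially small in $1/T$. All ground states of the cubic lattice model are also found.
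\end{abstract}

\maketitle

Optical lattices make it possible to study orbital physics without phonons or disorder. In transition metal oxides, the occupied orbitals decide which bonds carry a strong spin exchange \cite{tokura,kk}. Orbital order can therefore leave the spins with a network of lower dimension than the crystal. It is hard to establish that this happens in a given model. The energy of each orbital pattern is the ground state energy of an inhomogeneous quantum antiferromagnet, and there are exponentially many patterns to compare.

Experiments on excited bands \cite{muller,wirth} have prompted the study of orbital exchange for spinless $p$-band fermions \cite{zhao,wu} and of ferromagnetism for spinful ones \cite{llw}. Zhou, Zhao and Liu \cite{zzl} derived the spin-orbital exchange at quarter filling of the square lattice. From exact diagonalization they inferred that all orbitals align and that the spins form decoupled Heisenberg chains, and they expected this to persist at low temperature. To our knowledge neither statement has been proved. Jackeli and Ivanov \cite{ji} solved a model with the same bond structure at zero Hund's coupling, where the ground states are dimer coverings and estimates on two and three sites suffice. The usual routes to a thermal transition are not directly available here. Quantum Pirogov-Sinai theory \cite{bku,dff} perturbs around gapped classical states, and chessboard estimates \cite{kl} require a reflection positive exchange.

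In this letter we prove both statements and remove the assumption of a very large triplet repulsion. The ground state follows from one inequality, which shows that a finite chain segment of any length costs at least a fixed energy. The same inequality controls thermal defects, once the gapless chains are coarse grained beyond their thermal correlation length. Two ideas in this second part are borrowed. Expansions around decoupled one-dimensional systems were developed for classical liquid crystals \cite{dg,jl}, and Hilbert-Schmidt norms were used to control low-temperature tensor networks by Kennedy and Rychkov \cite{kr}.

First we recall the exchange. Each site holds one fermion in the orbital $p_x$ ($\tau^z=1/2$) or $p_y$ ($\tau^z=-1/2$). A $p_\mu$ fermion hops only along $\mu$, with amplitude $t$. Two fermions on one site have energy $U/2$ in the spin singlets $xy$ and $xx-yy$, and energy $U$ in the singlet $xx+yy$ \cite{zzl}. We give all three triplet states the energy $U'$, assume $t\ll U,U'$, and set $J=t^2/U$. Second order hopping conserves every orbital label.

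Call a bond \emph{aligned} if both of its orbitals point along it, and \emph{mixed} if exactly one does. Other bonds carry no exchange. An aligned singlet gains the energy $4t^2(\frac12\frac{2}{U}+\frac12\frac1U)=6J$. A mixed bond gains $2J$ in the singlet and $t^2/U'$ in the triplet. With the singlet projector $P_{ij}=\frac14-\vec S_i\cdot\vec S_j$,
\be
H=-A\sum_{\rm aligned}P_{ij}-\sum_{\rm mixed}(bP_{ij}+C),
\label{H}
\ee
where $A=6J$, $C=t^2/U'$ and $b=2J-C$. For $U'=\infty$ this is the Hamiltonian of Ref.~\cite{zzl}. The three-orbital model on the isotropic cubic lattice has the same form. There the singlet $xx$ has weight $2/3$ at energy $U/2$ and weight $1/3$ at $5U/4$, so that $A=32J/5$.

Let $-Lf_L$ be the ground state energy of the ring $-A\sum_iP_{i,i+1}$ of even length $L$. It is known that $f_L\to f=A\ln2$ \cite{yy}. Define
\begin{align}
\delta&=\min\{f-F_1,\;2f-F_2\},\qquad F_1=\tfrac32b+2C,\nonumber\\
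F_2&=b+\tfrac12A+2C+\sqrt{b^2-\tfrac12Ab+\tfrac14A^2}.
\label{delta}
\end{align}
Our results hold for all couplings $A>0$ and $b,C\ge0$ with $\delta>0$. For the square lattice, with $\kappa=U/U'$, the second entry is the smaller one in this range, and
\be
\delta/J=12\ln2-5-\kappa-\sqrt{\kappa^2-\kappa+7}.
\ee
This equals $0.672$ at $U'=\infty$ and is positive for $U'\ge1.41U$. For the cubic lattice, $\delta=0.872J$ at $U'=\infty$, and $\delta>0$ for $U'\ge1.2U$. We shall prove two statements.

(I) On a torus of even side $L\ge6$ in $d=2$ or $3$ dimensions,
\be
H\ge-L^df_L+\tfrac12\delta\,M,
\label{main1}
\ee
where the operator $M$ counts the mixed bonds. For $d=2$ there are exactly two ground states, both ferro-orbital products of Heisenberg rings. Every other orbital pattern lies at least $2\delta$ higher. For $d=3$ there are exactly $3(2^L-1)$ ground states, which are stackings of ferro-orbital planes.

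(II) Let $d=2$ and $\beta=1/T$. There is a $T_0>0$, depending only on $A,b,C$, such that the following holds for $T<T_0$. Put $\ell=6\lceil e^{\beta\delta/100}\rceil$ and take any square $\Lambda$ whose side is a multiple of $\ell$. Fix the orbitals outside $\Lambda$ to be $p_x$, leave all spins free, and send the surrounding even torus to infinity. Then for all sites $i,j$,
\begin{align}
\langle\tau^z_i\rangle&\ge\tfrac12-e^{-\beta\delta/60},\label{main2}\\
\big|\langle\vec S_i\cdot\vec S_j\rangle-\langle\vec S_i\cdot\vec S_j\rangle_{1D}\big|&\le e^{-\beta\delta/60}.\label{main3}
\end{align}
Here $\langle\cdot\rangle_{1D}$ describes independent infinite Heisenberg chains along $x$, with exchange $A$ and the same temperature. The spontaneous orbital polarization, which does not depend on boundary conditions, also obeys the bound (\ref{main2}).

Our main tool is a transfer operator along the chains \cite{suzuki}, in the continuous time representation of Ref.~\cite{an}. Rotating the spins on one sublattice turns $P_{ij}$ into $\frac12\sum_{\sigma\sigma'}e_{\sigma\sigma'}\otimes e_{\sigma\sigma'}$, where $e_{\sigma\sigma'}=|\sigma\rangle\langle\sigma'|$. Fix the orbitals and expand $\Tr e^{-\beta H}$ in powers of the projectors. Each bond then carries a \emph{history} $\omega$, a finite set of events at times in $[0,\beta)$ with labels $\sigma\sigma'$. On a bond of strength $w=A$ or $b$, each event has measure $(w/2)\,dt$. The resulting measure $\mu_w$ on histories has total mass $e^{2\beta w}$ and gives mass one to the empty history $\emptyset$. Each site contributes the trace of the time ordered product of the $e_{\sigma\sigma'}$ on its bonds, which is 0, 1 or 2. Each mixed bond contributes a further factor $e^{\beta C}$.

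A site with two aligned bonds and no others has a bounded, symmetric, nonnegative weight $\K(\omega,\omega')$. This is the kernel of a self-adjoint Hilbert-Schmidt operator on $L^2(\mu_A)$, and $\Tr\K^L$ is the partition function of the even ring. Let $\lambda=\|\K\|=\lim_L(\Tr\K^L)^{1/L}$. Since $e^{\beta Lf_L}\le\Tr\K^L\le2^Le^{\beta Lf_L}$,
\be
e^{\beta f}\le\lambda\le2e^{\beta f}.
\label{lam}
\ee
Letting $\beta\to\infty$ in $\lambda^L\le\Tr\K^L$ also gives $f_L\ge f$.

Now consider a maximal straight run of sites whose orbitals point along the run. It is either a closed ring or a \emph{segment} of $n$ sites. A segment is attached by two mixed bonds to two further sites, which we call its pendants. Every site, aligned bond and mixed bond belongs to exactly one run. So $H$ is a sum over runs, and there are $M/2$ segments. The terms of this sum need not commute, because a pendant belongs to another run.

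Let $Z_n$ be the partition function of one segment with two distinct pendants. For $n=1$ the lowest energy is $-F_1$, since $\|P_{01}+P_{12}\|=3/2$. For $n=2$ the ground state is a total singlet \cite{lm}. In the two-dimensional singlet space, $P_{01}=P_{23}$ and $P_{12}$ are rank one projectors with squared overlap $1/4$. Thus $b(P_{01}+P_{23})+AP_{12}$ has trace $2b+A$ and determinant $3Ab/2$ there, and the lowest energy is $-F_2$.

Longer segments need no further calculation. Let $u\in L^2(\mu_A)$ be the weight of a pendant and the first site, with their mixed bond summed over. Then for $n\ge2$,
\[
Z_n=\langle u,\K^{n-2}u\rangle\le\lambda^{n-2}\|u\|^2=\lambda^{n-2}Z_2 .
\]
This is a form of reflection positivity \cite{fils} that uses only the aligned bonds. From $Z_1\le8e^{\beta F_1}$, $Z_2\le16e^{\beta F_2}$ and Eq.~(\ref{lam}) we obtain
\be
Z_n\le16\,\lambda^ne^{-\beta\delta}\qquad(n\ge1),
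\label{seg}
\ee
at every temperature. This is the inequality on which both results rest.

To combine overlapping runs, let $O_X$ and $O_Y$ be Hermitian operators on sets of sites $X$ and $Y$. Then
\be
\Tr_{X\cup Y}e^{O_X+O_Y}\le\Tr_Xe^{O_X}\,\Tr_Ye^{O_Y}.
\label{gt}
\ee
Indeed, by the Golden-Thompson inequality the left side is at most $\Tr e^{O_X}e^{O_Y}$. Tracing out the unshared sites leaves the trace of a product of two positive operators, which is at most the product of their traces. By iteration, the partition function at fixed orbitals is at most the product of those of its runs.

We can now prove (I). As $\beta\to\infty$, Eqs.~(\ref{lam}) and (\ref{seg}) show that a segment has energy at least $-nf+\delta\ge-nf_L+\delta$.

On the torus the case $n=L-1$ is special, because the two pendants coincide. Its partition function is $\Tr(\K^{L-3}G)$, where $G$ is the kernel of the pendant and its two neighbors. Let $\|\cdot\|_2$ denote the Hilbert-Schmidt norm. Then $\|G\|_2^2$ is the partition function of a six-site ring made of two segments with $n=2$, so $\|G\|_2\le Z_2$ by Eq.~(\ref{gt}). Since $2L-6\ge L$, we also have $\|\K^{L-3}\|_2\le(\Tr\K^L)^{(L-3)/L}$. The Schwarz inequality bounds the energy from below by $-(L-3)f_L-F_2\ge-nf_L+\delta$, as before. Adding the bounds for all runs gives Eq.~(\ref{main1}).

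Patterns with $M=0$ consist of decoupled rings and attain the bound. Each ring has a unique ground state \cite{lm}. For $d=2$ the mixed bonds are exactly the orbital domain walls. Hence $M=0$ for the two uniform patterns and $M\ge4$ for all others.

For $d=3$, a pattern with $M=0$ partitions the torus into straight lines. Suppose that all three directions occur. Choose planes $z=z_0$, $x=x_0$ and $y=y_0$ containing an $x$-line, a $y$-line and a $z$-line respectively. Lines cannot cross, so no line can pass through $(x_0,y_0,z_0)$, a contradiction. Thus at most two directions occur, and each plane spanned by them is uniform. There are $2^L$ stackings for each of three normals, and the three uniform patterns are counted twice. This completes the proof of (I).

Some condition on $U'$ is necessary. On the square lattice, arrange $2\times2$ plaquettes of $p_x$ and $p_y$ orbitals as a checkerboard, and put a singlet on every aligned bond. There is half a singlet and one mixed bond per site, with $\langle P_{ij}\rangle=1/4$ on the mixed bonds. The energy per site is $-(\frac72+\frac34\kappa)J$, which is below $-6J\ln2$ for $U'\le1.13U$.

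In the remainder of this paper we prove (II). From now on $\beta$ is large, and $c$ denotes positive constants that depend only on $A,b,C$. There are four steps. We show that a chain factorizes over the length $\ell$, rewrite the lattice as a gas of contours, bound the contour weights, and sum the expansion.

The first step is to show that
\be
\K^\ell/\lambda^\ell=|\Omega\rangle\langle\Omega|+R,\qquad
\eta\equiv\|R\|_2\le e^{-e^{\beta\delta/300}},
\label{gap}
\ee
where $\Omega\ge0$ is a normalized leading eigenvector of $\K^2$.

Consider an open chain of $\ell$ sites, with partition function $Z^\circ=\K^\ell(\emptyset,\emptyset)\le\lambda^\ell$. Each event cuts the world lines of two neighboring sites and joins them horizontally, above and below the cut. The world lines thus form loops on a cylinder of circumference $\beta$, and the sum over labels gives a factor 2 per loop \cite{an}. Write $\mathbb E$ for the resulting probability average. Histories $\omega,\omega'$ on the two outer bonds prescribe spin values at some points of the two end sites. A loop through such points then has 0 or 1 labelings instead of 2. Hence
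\[
\K^\ell(\omega,\omega')=Z^\circ\,\mathbb E[\Phi_{\omega,\omega'}],\qquad0\le\Phi_{\omega,\omega'}\le1,
\]
and $\Phi_{\omega,\omega'}=\Phi_{\omega,\emptyset}\Phi_{\emptyset,\omega'}$ if no loop visits both end sites.

Draw a vertical circle over each odd bond. Regard events on odd bonds as cuts of these circles, and events on even bonds as bridges between them. The loops are the boundaries of the resulting clusters. If there are $k$ clusters, Euler's formula gives $2k+\#{\rm bridges}-\#{\rm cuts}$ loops. So $\mathbb E$ is the continuum random-cluster measure with cluster weight $q=4$, cut rate $A/4$ and bridge rate $A$ \cite{an,adw}. This is the self-dual point.

We use the standard properties of this measure \cite{grimmett,an}, namely the FKG inequality, the domain Markov property and monotonicity in boundary conditions. Here ``increasing'' means increasing under adding bridges and removing cuts. The conditional rates of cuts and bridges never exceed $A$. We also use a theorem of Duminil-Copin, Li and Manolescu \cite{dlm}: for $1\le q\le4$ and a ratio of bridge rate to cut rate equal to $q$, the wired measure on $\mathbb Z\times\mathbb R$ has no infinite cluster.

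By duality, under the free measure $\phi^0$ on $\mathbb Z\times\mathbb R$ every box is almost surely surrounded by a circuit. Such a circuit connects the positive time axis to the negative one. The Borel-Cantelli lemma then forces the connection probabilities between unit intervals of the two half-axes to have a divergent sum. A unit interval is uncut with probability at least $e^{-A}$, so by FKG
\[
\sum_{s=1}^\infty s\,\phi^0[(0,0)\leftrightarrow(0,s)]=\infty .
\]
Some term therefore has $\phi^0[(0,0)\leftrightarrow(0,s)]>e^{-s\delta/200}$. The same holds for the free measure in a large enough finite box, which is independent of $\beta$.

On the cylinder, join $\lfloor\beta/s\rfloor$ time translates of this event and one uncut interval shorter than $s$. By FKG and monotonicity, a strip of fixed width contains a circuit winding around the cylinder with probability at least $ce^{-\beta\delta/200}$, whatever happens outside the strip. Each third of the chain contains $c\ell$ disjoint strips. Given any configuration outside that third, it therefore fails to contain a winding circuit with probability at most
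\[
p=\exp(-ce^{\beta\delta/200}).
\]

Loops cannot cross a circuit. Let $g_\omega$ equal $\Phi_{\omega,\emptyset}$ if the left third contains a winding circuit, and zero otherwise. It depends only on the left third. Define $g'_{\omega'}$ in the same way on the right. Then $\Phi_{\omega,\omega'}=g_\omega g'_{\omega'}$ except with probability $2p$.

It remains to decorrelate $g_\omega$ and $g'_{\omega'}$. Let $\phi^\xi$ be the measure conditioned on a configuration $\xi$ of the right third. It is dominated by the measure $\phi^1$ that is wired at the right end of the middle third. Let $Y$ be the number of bridges minus the number of cuts in the left third. Its mean is at most $\beta A\ell$ in absolute value, under any conditioning outside that third. Given the rightmost winding circuit in the middle third, the region to its left has a wired boundary, so the conditional mean of $Y$ is at least $\phi^1[Y]$. Hence $\phi^1[Y]-\phi^\xi[Y]\le2\beta A\ell p$. Both $Y+g_\omega$ and $Y-g_\omega$ are increasing, so $|\phi^1[g_\omega]-\phi^\xi[g_\omega]|\le2\beta A\ell p$ as well. Consequently
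\[
\big|\K^\ell(\omega,\omega')-Z^\circ\,\mathbb E[g_\omega]\,\mathbb E[g'_{\omega'}]\big|\le\lambda^\ell(2+4\beta A\ell)p .
\]
The best rank one approximation to the positive operator $\K^\ell$ is $\lambda^\ell|\Omega\rangle\langle\Omega|$. Thus $\eta\le e^{2\beta A}(2+4\beta A\ell)p$, which proves Eq.~(\ref{gap}).

In the second step we divide the lattice into $\ell\times\ell$ blocks and divide every site weight by $\lambda$. Blocks are adjacent if they share an edge or a corner. A block is \emph{good}, of type $m=x$ or $y$, if all orbitals in it and in its eight neighbors are $p_m$. Otherwise it is \emph{bad}. Both ends of a mixed bond lie in bad blocks.

A good block is a tensor whose indices are the histories on the aligned bonds leaving it. By Eq.~(\ref{gap}) this tensor is
\[
(\K^\ell/\lambda^\ell)^{\otimes\ell}=(|\Omega\rangle\langle\Omega|)^{\otimes\ell}+Q,\quad\|Q\|_2^2=(1+\eta^2)^\ell-1 .
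\]
We expand this sum in every good block. The block is called \emph{quiet} if it carries the first term and \emph{excited} if it carries $Q$.

A \emph{contour} $\gamma$ is a connected component $D$ of the set of blocks that are not quiet, together with a type for each component of the complement of $D$. This type is that of the quiet blocks bordering $D$. It is well defined because the border of each component is connected \cite{fv}. The type of $\gamma$ is that of its exterior. We write $|\gamma|$ for the number of blocks in $D$, and $\Int_m\gamma$ for the union of its interior components of type $m$.

A quiet block puts a separate vector $\Omega$ on each bond leaving it, so the weight factorizes over contours. Let $\rho(\gamma)$ be the contraction of the tensors in $D$, with $\Omega$ on the outgoing aligned bonds, summed over all allowed orbitals and choices of excited blocks in $D$. It can be negative.

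For a finite set $V$ of blocks with connected complement, let $Z^m(V)$ be the total weight of the configurations in which all blocks outside $V$, or adjacent to its complement, are quiet of type $m$. The boundary condition in (II) gives $Z^x(V)$, where $V$ is $\Lambda$ enlarged by two layers of blocks. This is because each row is closed by an even power of $\K/\lambda$ that tends to $|\Omega\rangle\langle\Omega|$. Summing over the outermost contours gives
\be
Z^m(V)=\sum_{\rm outer}\prod_\gamma\rho(\gamma)\,Z^x(\Int_x\gamma)\,Z^y(\Int_y\gamma).
\label{rec}
\ee

The third step is the estimate
\be
|\rho(\gamma)|\le\epsilon^{|\gamma|},\qquad\epsilon=ce^{-\beta\delta/36}.
\label{peierls}
\ee
Fix the orbitals in $D$. Suppose that its set $\N$ of bad blocks has $n$ members and contains $M$ mixed bonds. Contract all bonds inside $\N$ to form one tensor $W$. Every remaining index joins two different tensors. Repeated use of the Schwarz inequality then bounds the contraction by $\|W\|_2\|Q\|_2^{|\gamma|-n}$.

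The free indices of $W$ lie on aligned bonds. Hence $\|W\|_2^2$ is itself a partition function, that of two copies of $\N$ joined by a bond of strength $A$ at each free index. This doubled system has $2M$ mixed bonds, and so it has $M$ segments, each with distinct pendants. Its other runs are at most $n\ell$ rings, whose lengths are multiples of $2\ell$. After division by the powers of $\lambda$, each ring contributes at most $1+\eta^2$. Equations (\ref{seg}) and (\ref{gt}) give
\[
\|W\|_2\le z^M(1+\eta^2)^{n\ell/2},\qquad z=4e^{-\beta\delta/2}.
\]

Each bad block has a mixed bond in its $3\times3$ neighborhood, and that bond lies in $\N$. One bond serves at most nine blocks, so $M\ge n/9$. The mixed bonds and the types determine the orbitals, and $\N$ contains at most $2n\ell^2$ bonds. The sum of $\|W\|_2$ over the orbitals is therefore at most
\[
z^{n/18}(1+\sqrt z)^{2n\ell^2}(1+\eta^2)^{n\ell/2}\le(4z^{1/18})^n,
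\]
because $\ell^2\sqrt z\to0$ and $\ell\eta^2\to0$. Summing over $\N\subset D$ gives $|\rho(\gamma)|\le(4z^{1/18}+\|Q\|_2)^{|\gamma|}$, which proves Eq.~(\ref{peierls}).

The fourth step is the Pirogov-Sinai induction \cite{zahradnik,fv}, which symmetry makes short. Let $\bar m$ be the type opposite to $m$. Iterating Eq.~(\ref{rec}) writes $Z^m(V)$ as the partition function of a gas of type $m$ contours that neither overlap nor touch, with weights
\[
\zeta(\gamma)=\rho(\gamma)\,Z^{\bar m}(\Int_{\bar m}\gamma)/Z^m(\Int_{\bar m}\gamma).
\]
At most $c^n$ contours of size $n$ contain or surround a given block. Suppose that all weights obey $|\zeta(\gamma)|\le(2\epsilon)^{|\gamma|}$. For small $\epsilon$, the Koteck\'y-Preiss theorem \cite{kp} then says that the partition function of any finite set of contours is nonzero, and that its logarithm is an absolutely convergent sum over clusters. The clusters with a member that contains or surrounds a given block have total absolute weight at most $\theta=c\epsilon$.

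To verify the assumed bound, set to zero every weight that violates it or is undefined. The truncated partition functions $\hat Z^m$ then satisfy
\[
\big|\ln\hat Z^m(V)-\psi^m|V|\big|\le\theta|\partial V|,
\]
where $\psi^m$ is the bulk term and $\partial V$ is the set of blocks of $V$ adjacent to its complement. Reflection in the diagonal exchanges the two types, so $\psi^x=\psi^y$. Proceed by induction on the size of the interior of $\gamma$. No contour inside $\gamma$ has been truncated, and $|\partial\Int_{\bar m}\gamma|\le8|\gamma|$. Hence
\[
|\zeta(\gamma)|\le(\epsilon e^{16\theta})^{|\gamma|}\le(2\epsilon)^{|\gamma|},
\]
and no truncation is ever needed.

Now fix a site $i$. Let $r^m(V)Z^m(V)$ be the part of $Z^m(V)$ in which $i$ has the orbital $p_{\bar m}$. We show by induction on $|V|$ that $|r^m(V)|\le c\epsilon\le1$. In every contributing term, exactly one outermost contour $\gamma$ contains or surrounds $i$. If it contains $i$, the constraint restricts the sum defining $\rho(\gamma)$, and Eq.~(\ref{peierls}) still holds. If it surrounds $i$, its weight in Eq.~(\ref{rec}) is multiplied by $r^m(\Int_m\gamma)$ or by $1-r^{\bar m}(\Int_{\bar m}\gamma)$, at most 2 in absolute value. The remaining sum is the partition function of the contours that do not overlap, touch or surround $\gamma$. Its ratio to $Z^m(V)$ is at most $e^{9\theta|\gamma|}$. Therefore
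\be
|r^m(V)|\le2\sum_{\gamma}(2\epsilon e^{9\theta})^{|\gamma|}\le ce^{-\beta\delta/36},
\label{prob}
\ee
where $\gamma$ runs over the contours containing or surrounding $i$. For the state in (II), $r^x$ is the probability of finding $p_y$ at $i$. This proves Eq.~(\ref{main2}).

For the spontaneous polarization, add the field $-h\sum_{i\in\Lambda}\tau^z_i$ with $h>0$. By Jensen's inequality, the free energy drops by at least $h(\frac12-e^{-\beta\delta/60})$ per site of $\Lambda$. Cutting the bonds that leave $\Lambda$ changes this by a term of the order of its perimeter. So the bulk free energy per site drops by at least the same amount for every $h>0$. Its slope at $h=0^+$ gives the stated bound.

Finally we prove Eq.~(\ref{main3}), working on the finite torus before taking its limit. Fix the orbitals. Consider a stretch of $2\ell+k$ sites in one row, with $k$ even, such that these sites and all their neighbors are $p_x$. Let $O$ be a product of one or two operators $S^z$ on its middle $k$ sites. Let $O'$ be the identity or one $S^z$ outside the stretch. Then
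\[
\langle OO'\rangle=\frac{\Tr(\Gamma_{O'}\K^\ell X_O\K^\ell)}{\Tr(\Gamma_1\K^{2\ell+k})},
\]
where $X_O$ is the kernel of the middle sites and $\Gamma_{O'}$ is that of the rest of the lattice.

Pointwise $|X_O|\le\K^k$, so $\|X_O\|\le\lambda^k$. Moreover $\langle\Omega,X_O\Omega\rangle=\lambda^k\langle O\rangle_{1D}$. By Eq.~(\ref{gap}),
\[
\big\|\K^\ell X_O\K^\ell-\langle O\rangle_{1D}\K^{2\ell+k}\big\|_2\le3\eta\lambda^{2\ell+k}.
\]
Put $\Gamma^\circ=\Gamma_1(\emptyset,\emptyset)$. The kernel $\Gamma_{O'}$ is a thermal trace with time ordered insertions of norm at most one. H\"older's inequality gives $|\Gamma_{O'}|\le\Gamma^\circ$ pointwise, so $\|\Gamma_{O'}\|_2\le e^{2\beta A}\Gamma^\circ$. In the denominator, keep only the empty histories on the two outer bonds. An open chain differs from a ring by one bond, so the denominator is at least $\Gamma^\circ e^{-\beta A}\lambda^{2\ell+k}$. Thus
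\be
\big|\langle OO'\rangle-\langle O\rangle_{1D}\langle O'\rangle\big|\le3\eta e^{3\beta A}.
\label{fac}
\ee

Take first a stretch with $k=2$ whose middle contains $i$. If $j$ is outside it, choose $O=S^z_i$ and $O'=S^z_j$. Since $\langle S^z_i\rangle_{1D}=0$, Eq.~(\ref{fac}) shows that the correlation is at most $3\eta e^{3\beta A}$, both here and for independent chains. If $j$ is inside, enlarge the middle to $k\le\ell+4$ sites containing $i$ and $j$, and choose $O=S^z_iS^z_j$ and $O'=1$. By Eq.~(\ref{prob}), the condition on the orbitals fails with probability at most $c\ell e^{-\beta\delta/36}$. Since $\frac1{36}-\frac1{100}>\frac1{60}$, averaging over the orbitals and using spin rotation symmetry gives Eq.~(\ref{main3}). This completes the proof of (II).

At high temperature the free energy is analytic and even in $h$, so the polarization vanishes. The model therefore has an orbital ordering transition at a nonzero temperature, while spin order is excluded by the Mermin-Wagner theorem \cite{mw}. At low temperature, Eq.~(\ref{main3}) shows that equal time spin correlations measure the one-dimensional Heisenberg chain with exponential accuracy, as anticipated in Ref.~\cite{zzl}. The tolerance in $U'$ may matter for experiments, where a strong $p$-wave repulsion is the most demanding requirement.

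These results concern the second order exchange Hamiltonian (\ref{H}). Transverse hopping and higher orders in $t/U$ would couple the chains and are not included. The proof gives no numerical value for $T_0$, and the constant $1/60$ is not optimized. The ground state for $1.13<U'/U<1.41$ remains undecided, as does the thermal selection among the cubic stackings. On the triangular and honeycomb lattices the orbital labels are no longer conserved, and a different method will be needed.

\end{document}
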